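\documentclass{article}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[letterpaper]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{definition}{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sone}{\mathbb{S}^1}
\newcommand{\Od}{\Omega_\delta}
\newcommand{\he}{h_{ext}}
\newcommand{\GL}{GL_\delta^\eps}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\Div}{div}

\title{A short proof of the equality of degrees for Ginzburg--Landau
minimizers in domains with vanishingly small holes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent Abstract: We study the magnetic Ginzburg--Landau functional in
a planar domain with finitely many holes of radius $\delta$, in an
applied field of order $|\log\delta|$. Berlyand, Golovaty, Iaroshenko
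and Rybalko proved that the $\C$-valued and the $\Sone$-valued
minimizers have the same degree at each hole if
$|\log\eps|\gg|\log\delta|$. We give a short proof of this theorem that
uses no ball construction, no Jacobian estimate and no asymptotic
analysis of the London equation. The set where the order parameter is
small is shown to have small capacity, and it is removed together with
the holes by a single logarithmic cutoff. The proof needs only
$\eps\le\delta^K$ for a fixed $K$, and it shows that the order parameter
has no zeros, up to the boundary.

\section{Introduction}

A sufficiently strong magnetic field enters a type-II superconductor
through vortices, whose motion dissipates energy. One way to hold the
vortices in place is to perforate the sample. In the Ginzburg--Landau
model a hole traps flux when the order parameter $u$ winds around it,
and the winding number can be larger than one. These winding numbers are
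much easier to compute under the constraint $|u|=1$, so it is important
to know when the constraint leaves them unchanged.

For a sample without holes, vortices appear in global minimizers at a
field of order $|\log\eps|$, where $\eps$ is the size of a vortex core
\cite{SS00,SS07}. Pinning by an inhomogeneous potential was analyzed in
\cite{ASS,ABP} and, for shrinking inclusions and without magnetic field,
in \cite{DM}. Alama and Bronsard \cite{AB} considered holes of fixed
size and showed that the holes acquire vorticity well before the bulk
does.

Berlyand and Rybalko \cite{BR13} homogenized the $\Sone$-valued problem
for a lattice of small holes. They derived the constraint $|u|=1$
formally. For finitely many holes of radius $\delta\to0$, the reduction
was justified by Berlyand, Golovaty, Iaroshenko and Rybalko \cite{BGIR}.
Their proof, the only one known to us, has three main parts. The
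$\Sone$-valued energy is expanded by means of Bessel functions and
barriers. The $\C$-valued minimizer is then factored through the
$\Sone$-valued one. Finally, the remainder is controlled by the ball
construction \cite{Jer,San,SS07}, a vorticity estimate on the balls, and
a further lower bound on annuli that avoid the balls.

Our aim is to prove the theorem of \cite{BGIR} without these steps. We
split the energy around the Meissner state of the domain \emph{without}
holes, which leaves a free energy $F$ and one term linear in the
current. A comparison on one disk shows that each point where
$|u|\le1/2$ carries energy at least $c|\log\eps|$. The set of such
points is therefore covered by $O(F/|\log\eps|)$ disks of radius
$2\sqrt\eps$, and its capacity is $O(F/|\log\eps|^2)$. Away from this
set and from the holes the current is almost curl-free, so a cutoff and
the Cauchy--Schwarz inequality bound the linear term. This gives
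$F=O(|\log\delta|)$, which is too little energy for even one such point.
No degree is ever assigned to a bulk vortex. The degrees at the holes
are then found for both problems by the same computation.

Several ingredients are borrowed, although we prove them in the form we
need. The splitting goes back to Bethuel and Rivi\`ere \cite{BR95}; see
also \cite{SS00,SS07}. Lemma \ref{lem:clear} is a version of the
clearing-out, or $\eta$-compactness, lemma. Such lemmas, and their use
in counting bad disks, come from \cite{BBH,Str,Riv,LR}. Logarithmic test
functions were used to bound the degrees at the holes in
\cite[Section 2]{BR13}. The step that we have not seen elsewhere is the
capacity argument of Lemma \ref{lem:cap}. It replaces the ball
construction and the Jacobian estimate \cite{JS,SS07}, which are the
usual tools for excluding vortices, as for instance in \cite{DR}. It
does not give their sharp constants, but none are needed here. The only
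results we quote are textbook facts: the Stokes formula for
$\Sone$-valued $H^1$ maps, the div--curl inequality, and the H\"older
estimate for linear elliptic equations.

Section \ref{sec:main} states the theorem. Section \ref{sec:s1} collects
identities for $\Sone$-valued maps, and Section \ref{sec:dec} contains
the energy decomposition. Bulk vortices are excluded in Section
\ref{sec:bulk}, and the degrees are identified in Section \ref{sec:deg}.
The appendix verifies that the usual H\"older estimate is uniform in
$\delta$.

\section{Main results}\label{sec:main}

Let $\Omega\subset\R^2$ be a smooth, bounded, simply connected domain,
and fix distinct points $a^1,\dots,a^N\in\Omega$. We write $B(x,r)$ for
an open disk and set
\[
  \omega_\delta^j=B(a^j,\delta),\qquad
  \Od=\Omega\setminus\bigcup_{j=1}^N\overline{\omega_\delta^j},\qquad
  \gamma_R^j=\partial B(a^j,R).
\]
The Ginzburg--Landau functional is
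\[
  \GL[u,A]=\frac12\int_{\Od}|(\nabla-iA)u|^2\,dx
  +\frac1{4\eps^2}\int_{\Od}(1-|u|^2)^2\,dx
  +\frac12\int_\Omega(\curl A-\he)^2\,dx .
\]
We work in the Coulomb gauge, so that $A$ belongs to
\[
  H=\{A\in H^1(\Omega;\R^2)\mid \Div A=0\text{ in }\Omega,\
  A\cdot\nu=0\text{ on }\partial\Omega\}.
\]
The two problems to be compared are
\begin{align}
  (u_\delta^\eps,A_\delta^\eps)&\in\arg\min
  \{\GL[u,A]\mid u\in H^1(\Od;\C),\ A\in H\},\label{eq:C}\\
  (u_\delta,A_\delta)&\in\arg\min
  \{\GL[u,A]\mid u\in H^1(\Od;\Sone),\ A\in H\}.\label{eq:S}
\end{align}
The second one does not depend on $\eps$. Let $\xi_0$ solve
\[
  -\Delta\xi_0+\xi_0=0\ \text{ in }\Omega,\qquad
  \xi_0=1\ \text{ on }\partial\Omega,
\]
and define the set of threshold fields
\[
  \Sigma=\bigl\{\sigma>0\mid \sigma(1-\xi_0(a^j))\in\Z+\tfrac12
  \text{ for some }j\bigr\}.
\]

\begin{definition}
  A radius $R\ge\delta$ is \emph{admissible} if the circles
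  $\gamma_R^1,\dots,\gamma_R^N$ are pairwise disjoint and lie in
  $\Omega$. Each $\gamma_R^j$ then encloses the hole $\omega_\delta^j$
  and no other hole.
\end{definition}

\begin{theorem}\label{thm:main}
  Let $\sigma\in\R_+\setminus\Sigma$ and $\he=\sigma|\log\delta|$, and
  let $D^j$ be the integer nearest to $\sigma(1-\xi_0(a^j))$. There are
  $K,\delta_0>0$, depending only on $\Omega$, $a^1,\dots,a^N$ and
  $\sigma$, such that for
  \begin{equation}\label{eq:K}
    \delta<\delta_0,\qquad 0<\eps\le\delta^K,
  \end{equation}
  all minimizers of \eqref{eq:C} and \eqref{eq:S} have the following
  properties:
  \begin{enumerate}
  \item[\bf(i)] $|u_\delta^\eps|>1/2$ everywhere in $\overline{\Od}$;
  \item[\bf(ii)] for every admissible $R$ and every $j=1,\dots,N$,
    \[
      \deg\Bigl(\frac{u_\delta^\eps}{|u_\delta^\eps|},\gamma_R^j\Bigr)
      =\deg(u_\delta,\gamma_R^j)=D^j .
    \]
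  \end{enumerate}
\end{theorem}

\begin{remark}
  Theorem 1 of \cite{BGIR} assumes $|\log\eps|\gg|\log\delta|$, which
  implies \eqref{eq:K} for small $\delta$. It asserts that the two
  degrees agree, whenever they are defined, for all admissible $R$ above
  some $R_\delta\in[\delta,\delta+\delta^2]$. Theorem \ref{thm:main}
  gives this with $R_\delta=\delta$, and part (i) shows that the degrees
  are always defined.
\end{remark}

In the proof we write
\[
  L=|\log\delta|,\qquad \Lambda=|\log\eps|,
\]
and we always assume that $\delta$ is small and $\eps\le\delta^3$. The
positive constants $C$ and $c$ depend only on $\Omega$, the points $a^j$
and $\sigma$. In particular, they do not depend on $K$. The symbols
$O(\cdot)$ and $o(\cdot)$ refer to $\delta\to0$ and are uniform in
$\eps$ and in the choice of minimizers. We also set
$\nabla^\perp=(-\partial_2,\partial_1)$ and
\[
  J(u)=\operatorname{Im}(\overline u\,\nabla u),\qquad
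  e(u)=|\nabla u|^2+\eps^{-2}(1-|u|^2)^2 .
\]

\section{$\Sone$-valued maps and cutoff functions}\label{sec:s1}

If $G\subset\R^2$ is open and $w\in H^1(G;\Sone)$, then
$\curl J(w)=2\det\nabla w=0$ in the sense of distributions. Hence
\begin{equation}\label{eq:closed}
  \int_G\nabla^\perp\psi\cdot J(w)\,dx=0
  \qquad\text{for all }\psi\in H^1_0(G).
\end{equation}
If $G=\Od$, the degree $d^j=\deg(w,\gamma_R^j)$, taken counterclockwise,
is the same for all admissible $R$. Moreover,
\begin{equation}\label{eq:stokes}
  -\int_{\Od}\nabla^\perp\psi\cdot J(w)\,dx
  =2\pi\sum_{j=1}^N\psi(a^j)\,d^j
\end{equation}
for every Lipschitz function $\psi$ on $\overline\Omega$ that vanishes
on $\partial\Omega$ and is constant on each hole. For smooth $w$ this is
the Stokes formula. The general case follows because smooth maps are
dense in $H^1(\Od;\Sone)$ and the degree is continuous under $H^{1/2}$
convergence of traces; see \cite{BM}.

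We will apply these identities to $w=u/|u|$. Since $J(u)=|u|^2J(u/|u|)$
and $|J(u/|u|)|\le|\nabla u|/|u|$, we have
\begin{equation}\label{eq:JJ}
  |J(u)-J(u/|u|)|\le2(1-|u|^2)|\nabla u|\le\eps\,e(u)
  \qquad\text{where }\tfrac12\le|u|\le1 .
\end{equation}

Fix $r_0>0$ so that the disks $B(a^j,r_0)$ are pairwise disjoint and lie
in $\Omega$. For $b\in\R^2$ and small $\rho>0$, define
\[
  \chi_{b,\rho}(x)=
  \begin{cases}
    1, & |x-b|\le\rho,\\[2pt]
    \dfrac{\log(r_0/|x-b|)}{\log(r_0/\rho)}, & \rho<|x-b|<r_0,\\[8pt]
    0, & |x-b|\ge r_0,
  \end{cases}
\]
and put $\chi_j=\chi_{a^j,\delta}$. Integration in polar coordinates
gives, for $\chi=\chi_{b,\rho}$ and with norms taken over $\R^2$,
\begin{equation}\label{eq:chi}
  \begin{gathered}
    \|\nabla\chi\|_{L^2}^2=\frac{2\pi}{\log(r_0/\rho)},\qquad
    \|\nabla\chi\|_{L^\infty}\le\frac1\rho,\\
    \|\chi\|_{L^2}+\|\nabla\chi\|_{L^{4/3}}
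    +\bigl\||x-b|\,\nabla\chi\bigr\|_{L^2}\le\frac{C}{|\log\rho|}.
  \end{gathered}
\end{equation}

Finally, identifying $\R^2$ with $\C$, we introduce the test map
\[
  w_D(x)=\prod_{j=1}^N\Bigl(\frac{x-a^j}{|x-a^j|}\Bigr)^{D^j}.
\]
It has degree $D^j$ at the $j$th hole, and
$|\nabla w_D|=\bigl|\sum_jD^j(x-a^j)/|x-a^j|^2\bigr|$. The mixed terms
in the square of this sum are integrable over $\Omega$, so
\begin{equation}\label{eq:wD}
  \frac12\int_{\Od}|\nabla w_D|^2\,dx=\pi L\sum_{j=1}^N(D^j)^2+O(1).
\end{equation}

\section{Energy decomposition}\label{sec:dec}

Let $\zeta=1-\xi_0$ and $A_0=-\nabla^\perp\zeta$. Both are smooth in
$\overline\Omega$ and independent of $\delta$. Since $\zeta=0$ on
$\partial\Omega$, we have $A_0\in H$, and
$\curl A_0=\Delta\xi_0=1-\zeta$. Given $(u,A)$, set $P=A-\he A_0\in H$
and
\begin{align*}
  F&=\frac12\int_{\Od}|(\nabla-iP)u|^2\,dx
  +\frac1{4\eps^2}\int_{\Od}(1-|u|^2)^2\,dx
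  +\frac12\int_\Omega(\curl P)^2\,dx,\\
  I(u)&=-\int_{\Od}\nabla^\perp\zeta\cdot J(u)\,dx,\qquad
  M=\frac{\he^2}{2}\int_\Omega(|\nabla\zeta|^2+\zeta^2)\,dx .
\end{align*}

\begin{lemma}\label{lem:dec}
  Suppose that $u\in H^1(\Od;\C)$, $|u|\le1$, $A\in H$ and
  $\GL[u,A]=O(L^2)$. Then
  \begin{gather}
    \|A\|_{L^4(\Omega)}\le CL,\qquad
    \int_{\Od}e(u)\,dx+\|P\|_{L^4(\Omega)}^2\le CF,\label{eq:coer}\\
    \GL[u,A]=M+F-\he I(u)+o(1).\label{eq:dec}
  \end{gather}
\end{lemma}

\begin{proof}
  Every $V\in H$ satisfies
  $\|V\|_{H^1(\Omega)}\le C\|\curl V\|_{L^2(\Omega)}$
  \cite[Proposition 3.3]{SS07}. Apply this to $A$ and to $P$. The
  embedding $H^1(\Omega)\subset L^4(\Omega)$ and the inequality
  $|\nabla u|\le|(\nabla-iP)u|+|P|$ then give \eqref{eq:coer}.

  Put $Q=\he A_0\cdot P+\frac12\he^2|A_0|^2$, so that
  $\|Q\|_{L^2(\Omega)}\le CL^2$. Expanding the square, we find
  \[
    \tfrac12|(\nabla-iA)u|^2
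    =\tfrac12|(\nabla-iP)u|^2-\he A_0\cdot J(u)+|u|^2Q .
  \]
  Also $\curl A-\he=\curl P-\he\zeta$ and
  $\int_\Omega\zeta\curl P\,dx=\int_\Omega A_0\cdot P\,dx$. Therefore
  \[
    \frac12\int_\Omega(\curl A-\he)^2\,dx
    =\frac12\int_\Omega(\curl P)^2\,dx+M-\int_\Omega Q\,dx .
  \]
  Adding these identities gives \eqref{eq:dec} with the remainder
  \[
    -\int_{\Od}(1-|u|^2)Q\,dx-\int_{\Omega\setminus\Od}Q\,dx .
  \]
  Since $\|1-|u|^2\|_{L^2(\Od)}\le C\eps L$, the Cauchy--Schwarz
  inequality bounds the remainder by $C(\eps L+\delta)L^2=o(1)$.
\end{proof}

Let $(u,A)$ be a minimizer of \eqref{eq:C} or of \eqref{eq:S}. Then
$|u|\le1$, since otherwise $u/\max(1,|u|)$ would have lower energy. In
both problems the pair $(1,\he A_0)$ is a competitor, so
$\GL[u,A]\le\GL[1,\he A_0]\le M=O(L^2)$. Thus Lemma \ref{lem:dec}
applies and yields
\begin{equation}\label{eq:basic}
  F\le\sigma L\,I(u)+o(1).
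\end{equation}

\section{Absence of bulk vortices}\label{sec:bulk}

To treat interior and boundary points together, we extend $u$ by
reflection. Let $T$ be the reflection across $\partial\Od$ along the
normals. It is defined on the two-sided collar of width $\delta/2$, and
its bi-Lipschitz constant there is independent of $\delta$. Near a hole
it is the map $r\mapsto2\delta-r$ in polar coordinates. Setting
$u=u\circ T$ outside $\Od$, we obtain an $H^1$ map on the
$\delta/2$-neighborhood $\widetilde\Omega_\delta$ of $\Od$. It satisfies
$|u|\le1$ and, by \eqref{eq:coer},
\begin{equation}\label{eq:ext}
  \int_{\widetilde\Omega_\delta}e(u)\,dx\le CF .
\end{equation}
Since $\eps\le\delta^3$, we have
$B(x_0,\sqrt\eps)\subset\widetilde\Omega_\delta$ for every
$x_0\in\overline{\Od}$.

A minimizer of \eqref{eq:C} is continuous in $\overline{\Od}$ by Lemma
\ref{lem:holder} of the appendix, so the set
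\[
  Z=\{x\in\overline{\Od}\mid|u(x)|\le1/2\}
\]
is compact. For a minimizer of \eqref{eq:S} we put $Z=\emptyset$.

\begin{lemma}\label{lem:clear}
  There is a constant $\eta>0$ such that, for small $\delta$, every
  minimizer of \eqref{eq:C} satisfies
  \[
    \int_{B(x_0,\sqrt\eps)}e(u)\,dx\ge\eta\Lambda
    \qquad\text{for all }x_0\in Z .
  \]
\end{lemma}

\begin{proof}
  Suppose that the inequality fails at some $x_0\in Z$. Since
  $\int_\eps^{\sqrt\eps}dr/r=\Lambda/2$, there is an
  $r\in(\eps,\sqrt\eps)$ for which the trace $g(t)=u(x_0+re^{it})$ is in
  $H^1$ of the circle and
  \begin{equation}\label{eq:circle}
    \int_0^{2\pi}\Bigl(|g'|^2+\frac{r^2}{\eps^2}(1-|g|^2)^2\Bigr)dt
    \le r\int_{\partial B(x_0,r)}e(u)\,ds\le2\eta .
  \end{equation}
  The oscillation of $g$ is then at most $C\sqrt\eta$, and
  $1-|g|\le C\sqrt\eta$ at some point. So $g$ stays within $C\sqrt\eta$
  of a point of $\Sone$. For small $\eta$ we can thus write
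  $g=\rho e^{i(\varphi_0+\varphi)}$, where $1/2\le\rho\le1$, $\varphi_0$
  is a constant, and $\varphi$ is periodic with mean zero.

  Extend $g$ to the disk by
  \[
    v(x_0+sre^{it})=\bigl(1-s+s\rho(t)\bigr)\,e^{i(\varphi_0+s\varphi(t))},
    \qquad 0\le s\le1 .
  \]
  Then $\rho\le|v|\le1$. Using $\rho'^2+\varphi'^2\le4|g'|^2$, the
  Wirtinger inequality for $\varphi$, and \eqref{eq:circle} with
  $r>\eps$, we get
  \[
    \int_{B(x_0,r)}e(v)\,dx\le\frac12\int_0^{2\pi}
    \Bigl(\rho'^2+\varphi'^2+\varphi^2+(1-\rho)^2
    +\frac{r^2}{\eps^2}(1-\rho^2)^2\Bigr)dt\le C\eta .
  \]
  Now replace $u$ by $v$ in $W=B(x_0,r)\cap\Od$, keeping $A$ fixed. This
  gives a competitor in \eqref{eq:C}, as no boundary values are
  prescribed on $\partial\Od$. By minimality and $|u|,|v|\le1$,
  \[
    \int_We(u)\,dx\le C\int_We(v)\,dx+C\int_W|A|^2\,dx
    \le C\eta+C\sqrt\eps\,L^2,
  \]
  where the last step uses H\"older's inequality and \eqref{eq:coer}.

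  On the other hand, $|u(x_0)|\le1/2$. By Lemma \ref{lem:holder} we have
  $|u|\le3/4$ in $B(x_0,c\eps)\cap\Od$, which is a subset of $W$ of area
  at least $c'\eps^2$. The potential term alone then gives
  $\int_We(u)\,dx\ge c''>0$, with $c''$ independent of $\eta$. This is a
  contradiction if $\eta$ and $\delta$ are small.
\end{proof}

Choose a maximal family of points $b^1,\dots,b^n\in Z$ at mutual
distances at least $2\sqrt\eps$, with $n=0$ if $Z$ is empty. The disks
$B(b^i,2\sqrt\eps)$ cover $Z$, and the disks $B(b^i,\sqrt\eps)$ are
disjoint. Lemma \ref{lem:clear} and \eqref{eq:ext} therefore give
\begin{equation}\label{eq:count}
  n\le CF/\Lambda .
\end{equation}
The next lemma is the main step. It treats the disks covering $Z$ as $n$
additional holes.

\begin{lemma}\label{lem:cap}
  Every minimizer of \eqref{eq:C} or \eqref{eq:S} satisfies
  \[
    |I(u)|\le C\sqrt{F/L}+CF/\Lambda .
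  \]
\end{lemma}

\begin{proof}
  Let
  \[
    \chi=\max\{\chi_1,\dots,\chi_N,\,
    \chi_{b^1,2\sqrt\eps},\dots,\chi_{b^n,2\sqrt\eps}\}.
  \]
  Then $\chi=1$ on the holes and in a neighborhood of $Z$, and
  $|\nabla\chi|\le\eps^{-1/2}$. The squared $H^1$ norm of a maximum is
  at most the sum of the squared norms. Hence \eqref{eq:chi} and
  \eqref{eq:count} give
  \[
    \|\chi\|_{H^1(\R^2)}^2\le C\Bigl(\frac1L+\frac n\Lambda\Bigr)
    \le C\Bigl(\frac1L+\frac F{\Lambda^2}\Bigr).
  \]
  Write $\zeta=\chi\zeta+\psi$, where $\psi=(1-\chi)\zeta$. For the
  first part, the Cauchy--Schwarz inequality and \eqref{eq:coer} yield
  \[
    \Bigl|\int_{\Od}\nabla^\perp(\chi\zeta)\cdot J(u)\,dx\Bigr|
    \le C\|\chi\|_{H^1}\sqrt F\le C\sqrt{F/L}+CF/\Lambda .
  \]
  The function $\psi$ is Lipschitz and vanishes on $\partial\Od$ and
  near $Z$. So $\psi\in H^1_0(G)$ for the open set $G=\Od\setminus Z$,
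  on which $|u|>1/2$. By \eqref{eq:closed} and \eqref{eq:JJ},
  \[
    \Bigl|\int_{\Od}\nabla^\perp\psi\cdot J(u)\,dx\Bigr|
    =\Bigl|\int_G\nabla^\perp\psi\cdot\bigl(J(u)-J(u/|u|)\bigr)\,dx\Bigr|
    \le C\eps^{-1/2}\cdot\eps F\le CF/\Lambda .
  \]
  Adding the two estimates proves the lemma.
\end{proof}

\begin{lemma}\label{lem:none}
  There is a $K\ge3$ such that, for small $\delta$ and
  $\eps\le\delta^K$, every minimizer of \eqref{eq:C} or \eqref{eq:S}
  satisfies $F\le CL$ and $Z=\emptyset$.
\end{lemma}

\begin{proof}
  We have $\Lambda\ge KL$, so \eqref{eq:basic} and Lemma \ref{lem:cap}
  give
  \[
    F\le C\sqrt{LF}+\frac{C_1}{K}F+o(1).
  \]
  If $K\ge2C_1$, it follows that $F\le C_2L$, with $C_2$ independent of
  $K$. Then \eqref{eq:count} gives $n\le C_3/K$. Taking also $K>C_3$
  forces $n=0$, that is, $Z=\emptyset$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}: equality of degrees}
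\label{sec:deg}

Part (i) is contained in Lemma \ref{lem:none}. For part (ii) we express
the energy of a configuration without bulk vortices through its degrees.

\begin{lemma}\label{lem:deg}
  Let $(u,A)$ be as in Lemma \ref{lem:dec}, with $|u|\ge1/2$ and
  $F=O(L)$. Then the degrees $d^j$ of $u/|u|$ at the holes satisfy
  \[
    I(u)=2\pi\sum_{j=1}^N\zeta(a^j)\,d^j+o(1),\qquad
    F\ge\pi L\sum_{j=1}^N(d^j)^2-o(L).
  \]
\end{lemma}

\begin{proof}
  Let $\psi$ be as in \eqref{eq:stokes}, with $|\nabla\psi|\le1/\delta$.
  By \eqref{eq:JJ} and \eqref{eq:coer}, replacing $J(u/|u|)$ by $J(u)$
  in \eqref{eq:stokes} causes an error $O(\eps L/\delta)=o(1)$. Thus
  \begin{equation}\label{eq:stokes2}
    -\int_{\Od}\nabla^\perp\psi\cdot J(u)\,dx
    =2\pi\sum_{j=1}^N\psi(a^j)\,d^j+o(1).
  \end{equation}

  First take $\psi=\zeta-\sum_j\chi_j\,(\zeta-\zeta(a^j))$, which has
  bounded gradient and equals $\zeta(a^j)$ on $\omega_\delta^j$. By
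  \eqref{eq:chi} we have $\|\nabla(\zeta-\psi)\|_{L^2}\le C/L$, while
  $\|J(u)\|_{L^2}\le C\sqrt L$. So the left side of \eqref{eq:stokes2}
  is $I(u)+o(1)$, and the first claim follows.

  Next take $\psi=\chi_j$ and let
  $F_j=\frac12\int_{B(a^j,r_0)\cap\Od}|(\nabla-iP)u|^2\,dx$. Since
  $|J(u)|\le|(\nabla-iP)u|+|P|$, H\"older's inequality, \eqref{eq:chi}
  and \eqref{eq:coer} give
  \[
    2\pi|d^j|\le\|\nabla\chi_j\|_{L^2}\sqrt{2F_j}
    +\|\nabla\chi_j\|_{L^{4/3}}\|P\|_{L^4}+o(1)
    =\Bigl(\frac{4\pi F_j}{\log(r_0/\delta)}\Bigr)^{1/2}+o(1).
  \]
  The right side is bounded because $F_j\le F=O(L)$. Squaring, we obtain
  $F_j\ge\pi L(d^j)^2-o(L)$. The disks $B(a^j,r_0)$ are disjoint, so
  summing over $j$ gives the second claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(ii)]
  Let $(u,A)$ be a minimizer of either \eqref{eq:C} or \eqref{eq:S}, and
  put $z^j=\sigma\zeta(a^j)$. By Lemma \ref{lem:none}, Lemma
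  \ref{lem:deg} applies to $(u,A)$. Together with \eqref{eq:dec} it
  gives
  \[
    \GL[u,A]\ge M+\pi L\sum_{j=1}^N\bigl((d^j)^2-2z^jd^j\bigr)-o(L).
  \]
  The pair $(w_D,\he A_0)$ is a competitor in both problems. It has
  $P=0$, and its free energy $F$ is given by \eqref{eq:wD}. So
  \eqref{eq:dec} and the first claim of Lemma \ref{lem:deg} give
  \[
    \GL[w_D,\he A_0]
    =M+\pi L\sum_{j=1}^N\bigl((D^j)^2-2z^jD^j\bigr)+o(L).
  \]
  By minimality,
  \[
    \sum_{j=1}^N\bigl[(d^j-z^j)^2-(D^j-z^j)^2\bigr]\le o(1).
  \]
  The $j$th term vanishes if $d^j=D^j$. Otherwise it is at least
  $1-2|D^j-z^j|$, which is a fixed positive number because
  $\sigma\notin\Sigma$. Hence $d^j=D^j$ for all $j$ when $\delta$ is
  small. Since $u/|u|\in H^1(\Od;\Sone)$, its degree on $\gamma_R^j$
  equals $d^j$ for every admissible $R$. This holds for $u_\delta^\eps$
  and for $u_\delta$, and the theorem is proved.
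\end{proof}

\appendix

\section{Appendix. H\"older estimate}

We use the following linear estimate \cite[Theorem 8.24]{GT}. Let
$\mathcal M$ be a measurable real symmetric matrix field with
eigenvalues in $[\lambda,1/\lambda]$, $\lambda>0$, and let
$U\in H^1(B(0,2))$ be a weak solution of
$-\Div(\mathcal M\nabla U-V)=f$ in $B(0,2)\subset\R^2$. Then
\begin{equation}\label{eq:GT}
  \|U\|_{C^\alpha(\overline{B(0,1)})}
  \le C\bigl(\|U\|_{L^2}+\|V\|_{L^{8/3}}+\|f\|_{L^{4/3}}\bigr),
\end{equation}
where the norms on the right are taken over $B(0,2)$, and $C$ and
$\alpha>0$ depend only on $\lambda$.

\begin{lemma}\label{lem:holder}
  There are constants $C,\alpha>0$ such that every minimizer $(u,A)$ of
  \eqref{eq:C} satisfies
  \[
    |u(x)-u(x_0)|\le C\bigl(|x-x_0|/\eps\bigr)^\alpha
    \qquad\text{for }x,x_0\in\overline{\Od},\ |x-x_0|\le\eps .
  \]
\end{lemma}

\begin{proof}
  Put $U(y)=u(x_0+\eps y)$, $a(y)=\eps A(x_0+\eps y)$ and
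  $\mathcal D=(\Od-x_0)/\eps$. Then $|U|\le1$, and
  $\|a\|_{L^4(\mathcal D)}\le C\sqrt\eps\,L\le1$ by \eqref{eq:coer}.
  Varying $u$ in the energy gives
  \[
    \int_{\mathcal D}(\nabla-ia)U\cdot(\nabla+ia)\phi\,dy
    =\int_{\mathcal D}(1-|U|^2)U\phi\,dy
    \qquad\text{for all }\phi\in H^1(\mathcal D;\C).
  \]
  Take $\phi=\theta^2\overline U$, where $\theta$ is a fixed smooth
  cutoff equal to $1$ on $B(0,6)$. This shows that $(\nabla-ia)U$ is
  bounded in $L^2(\mathcal D\cap B(0,6))$. We now rewrite the equation
  as
  \begin{equation}\label{eq:weak}
    \int_{\mathcal D}(\nabla U-V)\cdot\nabla\phi\,dy
    =\int_{\mathcal D}f\phi\,dy,
  \end{equation}
  with $V=iaU$ and $f=(1-|U|^2)U-ia\cdot(\nabla-ia)U$. On
  $\mathcal D\cap B(0,6)$, the field $V$ is bounded in $L^4$ and $f$ is
  bounded in $L^{4/3}$.

  If $B(0,2)\subset\mathcal D$, the lemma follows from \eqref{eq:GT}.
  Otherwise, let $T$ be the rescaled reflection from Section
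  \ref{sec:bulk}, and extend $U$ by $U\circ T$. The map $T$ sends
  $B(0,2)\setminus\overline{\mathcal D}$ into $\mathcal D\cap B(0,6)$.
  For $\phi\in C_c^\infty(B(0,2))$, add the identities \eqref{eq:weak}
  for $\phi$ and for $\phi\circ T$, changing variables by $T$ in the
  second one. We find that the extended map solves
  $-\Div(\mathcal M\nabla U-\widetilde V)=\widetilde f$ weakly in
  $B(0,2)$. Inside $\mathcal D$ the coefficients are those of
  \eqref{eq:weak}, and outside $\mathcal D$
  \[
    \mathcal M=|\det DT|\,(DT^{\,t}DT)^{-1},\qquad
    |\widetilde V|\le C|V\circ T|,\qquad
    |\widetilde f|\le C|f\circ T| .
  \]
  Since $T$ is uniformly bi-Lipschitz, \eqref{eq:GT} applies with
  constants independent of $\delta$ and $\eps$. Scaling back completes
  the proof.
\end{proof}

\end{document}
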